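\documentclass[aps,prd,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\dm}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Closing the Coupling Window of Spin-2 Ultralight Dark Matter\\ with Space-based Gravitational Wave Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Space-based gravitational wave detectors are expected to limit the coupling $\alpha$ of spin-2 ultralight dark matter, but existing forecasts leave all smaller couplings open. We show that in bimetric theory these detectors can test every coupling compatible with a standard smooth halo. The spin-2 field has a self-interaction proportional to $1/\alpha^2$, and its total-spin-4 channel is attractive for every ghost-free potential. From this we derive an instability threshold and an upper bound on the lifetime of an unpolarized halo. At $m=10^{-17}\,$eV, stability over 10\,Gyr requires $\alpha\gtrsim1\times10^{-8}$ near the Sun and $\alpha\gtrsim9\times10^{-8}$ in a dwarf galaxy, so the strain has a minimum value. We also derive a detection threshold for the stochastic signal that remains valid beyond the coherence time. For $4\times10^{-19}\,{\rm eV}\lesssim m\lesssim10^{-16}\,$eV, the minimum strain exceeds the four-year threshold of LISA and Taiji. A null result would therefore exclude a standard halo of bimetric dark matter in this range, whatever its coupling.
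\end{abstract}
\maketitle

\section{Introduction}

Gravitational wave interferometers (GWIs) are also detectors of ultralight dark matter (ULDM), which produces a narrow line at the frequency $f=m/2\pi$ set by its mass. LISA~\cite{LISA}, Taiji~\cite{Taiji} and TianQin~\cite{TianQin} will extend such searches to the millihertz band. Their responses to ULDM~\cite{Yu}, the effect of a stochastic field amplitude~\cite{Centers,YaoTang} and the separation of ULDM from monochromatic gravitational waves~\cite{Null,Split} have all been studied.

Spin-2 ULDM is a natural target because it acts directly as a strain. It arises in ghost-free bimetric theory~\cite{dRGT,HR,AokiMaeda,Marzola} and can be sought with ground-based GWIs~\cite{Armaleo,Manita,Delgado}. Zhang \emph{et al.}~\cite{Zhang} calculated the response of space-based GWIs and forecast a limit $\alpha\sim10^{-10}$ on the matter coupling at $m\sim10^{-17}\,$eV. Like the solar system tests~\cite{Sereno,Tsai}, these searches bound $\alpha$ only from above, so the model can survive any null result by having a smaller coupling. The forecast of Ref.~\cite{Zhang} also assumes a fixed amplitude and applies only within the coherence time.

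However, lowering $\alpha$ strengthens the self-interaction of the spin-2 field. This was noted for heavy dark matter in Ref.~\cite{Babichev}. Chu and Garcia-Cely~\cite{Chu} computed the nonrelativistic cross section and used it to constrain MeV--GeV particles, and the full tree amplitudes are now known~\cite{Herber}. For wave dark matter, scattering is Bose enhanced and leads to condensation~\cite{Semikoz,Levkov,JainMulti,Jain}; the relaxation time of axions in the Galaxy is estimated in Ref.~\cite{Budker}. Self-interactions have also been used to place \emph{upper} limits on the matter couplings of scalar ULDM~\cite{Aghaie}.

In this paper, we derive a \emph{lower} limit on $\alpha$ that is independent of the bimetric potential, and show that space-based GWIs reach it over more than two decades in mass. Section~\ref{sec2} gives the self-interaction of spin-2 ULDM. Section~\ref{sec3} derives the conditions for a stable halo. Section~\ref{sec4} treats the detector response and the stochastic signal. The constraints are combined in Section~\ref{sec5}, and Section~\ref{sec6} discusses their scope. We set $\hbar=c=1$.

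\section{Spin-2 ULDM}\label{sec2}

\subsection{Action and strain}

The general ghost-free bimetric Lagrangian with a flat vacuum $f_{\mu\nu}=g_{\mu\nu}$ is~\cite{dRGT,HR}
\begin{align}
\mathcal L={}&\frac{\mpl^2}{2}\sqrt{-g}\,R(g)+\frac{M_f^2}{2}\sqrt{-f}\,R(f)\nonumber\\
&+m^2M_f^2\sqrt{-g}\,\big[e_2(X)+a\,e_3(X)+b\,e_4(X)\big].\label{action}
\end{align}
Here $X=\sqrt{g^{-1}f}-1$, the $e_k$ are elementary symmetric polynomials, and $a,b$ are free constants. Matter couples to $g_{\mu\nu}$. We work at leading order in $M_f/\mpl\ll1$, so that $\mpl$ is the reduced Planck mass and $m$ is the mass of the spin-2 field.

In the nonrelativistic limit the massive mode is a symmetric traceless matrix,
\begin{equation}
\delta f_{ij}=2B_{ij},\qquad B=\frac{\Psi e^{-imt}+\Psi^\dagger e^{imt}}{\sqrt{2m}\,M_f},
\end{equation}
with number density $n=\tr\Psi^\dagger\Psi$ and mass density $\rho=mn$. This mode obeys $\mpl^2\delta g+M_f^2\delta f=0$. The strain $h_{ij}=\delta g_{ij}$ therefore satisfies $\av{h_{ij}h_{ij}}=h_M^2/2$, where
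\begin{equation}
h_M=\frac{\alpha\sqrt{2\rho}}{m\mpl},\qquad \alpha\equiv\frac{2M_f}{\mpl}.\label{hM}
\end{equation}
The factor 2 makes the relation between $\alpha$ and the strain the same as in Ref.~\cite{Zhang}. For $\rho=0.4\,{\rm GeV/cm^3}$, we have $h_M=2.46\times10^{-13}\,\alpha\,({\rm mHz}/f)$.

\subsection{Self-interaction}

Rotational symmetry allows three contact interactions, as in an atomic spin-2 gas~\cite{Ciobanu}:
\begin{equation}
\mathcal H_{\rm int}=\tfrac12\big(c_0n^2+c_1\bm S^2+c_2|\tr\Psi^2|^2\big).\label{Hint}
\end{equation}
Here $\bm S=\psi^\dagger\hat{\bm S}\psi$ is the spin density, and $\psi$ lists the five components of $\Psi$ in a real orthonormal basis. In Appendix~\ref{appA} we obtain from Eq.~\eqref{action}, with $\kappa=3/2-a$,
\begin{align}
M_f^2c_0&=-\frac{17}{24}+\frac{\kappa}{2}+\frac{\kappa^2}{18},\qquad
M_f^2c_1=-\frac{3+\kappa^2}{18},\nonumber\\
M_f^2c_2&=-\frac{5}{48}-\frac{\kappa}{12}+\frac{5\kappa^2}{36}.\label{cs}
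\end{align}
The parameter $b$ does not enter.

A pair with total spin $J=0,2,4$ interacts through the potential $g_J\delta^3(\bm r)$. Since $\hat{\bm S}_1\cdot\hat{\bm S}_2=-6,-3,4$ in these channels, $g_0=c_0-6c_1+5c_2$, $g_2=c_0-3c_1$, and
\begin{equation}
g_4=c_0+4c_1=-\frac{1}{M_f^2}\Big(1+\frac{a^2}{6}\Big).\label{g4}
\end{equation}
No choice of potential can switch off this attraction or change its sign. At fixed density, it can be made arbitrarily weak only by raising $M_f$, which also raises the strain.

\section{Stability of the halo}\label{sec3}

By a \emph{standard halo} we mean a weak, nonrelativistic Gaussian random field with three properties. Its five polarizations are equally populated, as assumed in Ref.~\cite{Zhang}. Its initial occupation number $F(\eps)$ per polarization is a bounded, non-increasing function of $\eps=mv^2/2$. Finally, it stays linearly stable for a time $t_h$. The allowed distributions include Maxwellians with or without a cutoff.

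We treat a patch of the halo as homogeneous and write $\av{v^2}=3\sigma^2$. Our two benchmarks are
\begin{align}
\text{local:}&\quad \rho=0.4\,{\rm GeV/cm^3},\quad\sigma=160\,{\rm km/s},\nonumber\\
\text{dwarf:}&\quad \rho=4\,{\rm GeV/cm^3},\quad\ \ \sigma=20\,{\rm km/s}.
\end{align}
The second has about half the density inferred for Draco at a radius of 150\,pc~\cite{Read} and about twice its stellar velocity dispersion. Both choices weaken our bounds.

\subsection{Spin instability}

Let $\hat n_{ab}=\av{\psi_a\psi_b^*}$. Applying Wick's theorem to Eq.~\eqref{Hint} gives the mean-field potential
\begin{equation}
U=c_0(\tr\hat n+\hat n)+c_1\big[\hat S_k\tr(\hat S_k\hat n)+\hat S_k\hat n\hat S_k\big]+2c_2\hat n^T .
\end{equation}
Consider a spin wave $\delta\hat n=\delta n\,\hat S_z$. It carries no mass, so gravity does not respond to it. Using $\tr\hat S_z^2=10$, $\hat S_k\hat S_z\hat S_k=5\hat S_z$ and $\hat S_z^T=-\hat S_z$, we find $\delta U=c_s\,\delta\hat n$ with
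\begin{align}
c_s&=c_0+15c_1-2c_2\nonumber\\
&=-\frac{1}{M_f^2}\Big[\frac{55}{19}+\frac{19}{18}\Big(\kappa-\frac{6}{19}\Big)^2\Big].\label{cspin}
\end{align}
The background is proportional to the identity, so the commutator term in the matrix Vlasov equation vanishes at linear order. For a perturbation $\propto e^{\gamma t+i\bm k\cdot\bm x}$ with $k\ll m\sigma$,
\begin{equation}
(\gamma+i\bm k\cdot\bm v)\,\delta F=i c_s\,\delta n\;\bm k\cdot\partial_{\bm p}F .
\end{equation}
We solve for $\delta F$, integrate over $\bm p$ by parts and average over directions. The result is
\begin{equation}
1=\frac{|c_s|n}{5m}\Big\langle\frac{1}{v^2+\gamma^2/k^2}\Big\rangle .
\end{equation}
The right side decreases to zero as $\gamma$ grows. Hence there is a root $\gamma>0$ whenever
\begin{equation}
\frac{|c_s|n}{5m}\av{v^{-2}}>1.\label{stoner}
\end{equation}
This is an analogue of the Stoner criterion; related spin instabilities are known in uncondensed atomic gases~\cite{Natu}.

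Since $\av{v^{-2}}\ge1/(3\sigma^2)$, Eqs.~\eqref{cspin} and \eqref{stoner} show that stability requires
\begin{equation}
\alpha\ge\alpha_{\rm s}\equiv\sqrt{\frac{44}{57}}\,\frac{\sqrt\rho}{m\sigma\mpl}.\label{alphas}
\end{equation}
At $m=10^{-17}\,$eV, this gives $\alpha_{\rm s}=1.2\times10^{-10}$ locally and $3.0\times10^{-9}$ in the dwarf. The free-field signal model thus already fails at the reach quoted in Ref.~\cite{Zhang}.

\subsection{Relaxation}

A halo with $\alpha>\alpha_{\rm s}$ still evolves by scattering. We use the wave kinetic equation for a multicomponent field~\cite{JainMulti}. For an isotropic, unpolarized state it reduces to the scalar equation~\cite{Semikoz,Jain}, with the squared coupling replaced by $\frac15\sum_J(2J+1)g_J^2$:
\begin{align}
\partial_tF_1&=\frac{25Km^3}{2\pi^3}\,\mathcal C,\qquad
\mathcal C=\int\dm\eps_3\dm\eps_4\,\frac{\min_i\sqrt{\eps_i}}{\sqrt{\eps_1}}\,\mathcal B,\nonumber\\
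\mathcal B&=F_3F_4(F_1+F_2)-F_1F_2(F_3+F_4).\label{wke}
\end{align}
Here $F_i=F(\eps_i)$, $\eps_2=\eps_3+\eps_4-\eps_1>0$, and
\begin{equation}
K=\frac{g_0^2+5g_2^2+9g_4^2}{125}\ge\frac{144}{125\,\alpha^4\mpl^4}\label{K}
\end{equation}
by Eq.~\eqref{g4}. The gravitational amplitude is smaller by a factor of order $\alpha^2/\sigma^2$ and is neglected.

Solutions of Eq.~\eqref{wke} are known to condense~\cite{Semikoz,EV,KV}. We need an explicit bound on the time this takes, and obtain one by following the geometric mean energy $\eps_g=\exp\av{\ln\eps}$.

The energy of a particle has probability density $5m^{3/2}\sqrt\eps\,F/(\sqrt2\pi^2n)$. For a test function $\varphi$, Eq.~\eqref{wke} gives
\begin{equation}
\frac{\dm\av\varphi}{\dm t}=\pi Kn^2\Big\langle\frac{\min_i\sqrt{\eps_i}}{\sqrt{\eps_1\eps_2\eps_3}}\,(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\Big\rangle ,
\end{equation}
where $\eps_1,\eps_2,\eps_3$ are independent samples and only $\eps_4=\eps_1+\eps_2-\eps_3>0$ contributes. We use the symmetrization for convex $\varphi$ found in Ref.~\cite{EV}. Order the samples as $x\ge y\ge z$, put $\delta=y-z$, and average over which of them is $\eps_3$. The choice $\eps_3=x$ contributes a non-negative amount by convexity. The other two choices both have $\min_i\eps_i=z$, and their brackets add up to $\varphi(x+\delta)+\varphi(x-\delta)-2\varphi(x)$. For $\varphi=-\ln\eps$ this is at least $\delta^2/x^2$, so
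\begin{equation}
-\frac{\dm\ln\eps_g}{\dm t}\ge\frac\pi3Kn^2\Big\langle\frac{(y-z)^2}{x^{5/2}y^{1/2}}\Big\rangle .
\end{equation}

Appendix~\ref{appB} shows that $F$ stays non-increasing. At fixed $x$ and $y$, the sample $z$ has density $\propto\sqrt z\,F(z)$ on $(0,y)$. The mean of $(1-z/y)^2$ is then smallest for constant $F$, when it equals $8/35$. The same appendix proves
\begin{equation}
\av{y^{3/2}x^{-5/2}}\ge\frac{25}{72}\,\frac{e^{-6/5}}{\eps_g}.\label{jensen}
\end{equation}
Since $\frac\pi3\cdot\frac8{35}\cdot\frac{25}{72}e^{-6/5}>\frac1{40}$, we arrive at
\begin{equation}
\frac{\dm\eps_g}{\dm t}\le-\frac{Kn^2}{40}.
\end{equation}
Initially $\eps_g\le\av\eps=3m\sigma^2/2$, and $\eps_g$ is positive while $F$ is bounded. In turn, $F$ is bounded while $\av{v^{-2}}$ is bounded (Appendix~\ref{appB}). The solution must therefore cross the threshold \eqref{stoner} before the time
\begin{equation}
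t_*=\frac{60\,m\sigma^2}{Kn^2}.\label{tstar}
\end{equation}
The left side of Eq.~\eqref{stoner} is also the expansion parameter of the kinetic theory, so the halo cannot remain a weakly coupled gas beyond $t_*$. For comparison, simulations of attractive scalar fields find that bound clumps nucleate in a time of order $m\sigma^2/(Kn^2)$, with $K$ the squared scalar coupling~\cite{Jain}.

A standard halo needs $t_*\ge t_h$. With Eq.~\eqref{K}, this gives
\begin{equation}
\alpha\ge\alpha_{\rm rel}\equiv\frac1{\mpl}\Big(\frac{12\,\rho^2t_h}{625\,m^3\sigma^2}\Big)^{1/4}.\label{alpharel}
\end{equation}
For $t_h=10\,$Gyr,
\begin{equation}
\alpha_{\rm rel}=\Big(\frac{10^{-17}\,{\rm eV}}{m}\Big)^{3/4}\times
\begin{cases}9.7\times10^{-9}&\text{(local)},\\ 8.6\times10^{-8}&\text{(dwarf)}.\end{cases}
\end{equation}
The coupling is the same in all galaxies, so either value sets a minimum strain in the solar system:
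\begin{equation}
h_M\ge\Big(\frac{\rm mHz}{f}\Big)^{7/4}\times
\begin{cases}4.6\times10^{-21}&\text{(local)},\\ 4.1\times10^{-20}&\text{(dwarf)}.\end{cases}\label{floor}
\end{equation}

\section{Response function for spin-2 ULDM}\label{sec4}

\subsection{Time-delay interferometry channels}

We use equal arms of length $L$ and the channel normalization of Ref.~\cite{Zhang}. At leading order in $v$, the field is uniform across the detector. A round trip along $\hat l$ then changes in length by a fraction $\frac12\hat l^i\hat l^jh_{ij}\sinc(mL)$, up to a phase. The Michelson combination adds a factor $\sin(mL)$:
\begin{equation}
s_{\rm X}=\frac{\sin^2(mL)}{2mL}\big(\hat l_{21}^i\hat l_{21}^j-\hat l_{31}^i\hat l_{31}^j\big)h_{ij}.
\end{equation}
The tensor in parentheses has squared norm $3/2$. Defining the response by $\av{s^2}=\mathcal Rh_M^2/2$ and averaging over five polarizations, we get $\mathcal R_{\rm X}=\frac3{40}\sin^4(mL)/(mL)^2$. Because $s_{\rm X}+s_{\rm Y}+s_{\rm Z}=0$, the signals in ${\rm A}=({\rm Z}-{\rm X})/\sqrt2$ and ${\rm E}=({\rm X}-2{\rm Y}+{\rm Z})/\sqrt6$~\cite{Prince} are uncorrelated at equal times, with
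\begin{equation}
\mathcal R_{\rm A}=\mathcal R_{\rm E}=\frac9{80}\frac{\sin^4(mL)}{(mL)^2}.
\end{equation}

The two channels have independent noise, which we take to be stationary and Gaussian with spectrum~\cite{Yu,Zhang}
\begin{align}
N_{\rm A}={}&\frac{\sin^2(mL)}{2L^2}\Big[(2+\cos mL)P_{\rm OMS}\nonumber\\
&+(6+4\cos mL+2\cos2mL)\frac{P_{\rm acc}}{m^4}\Big].
\end{align}
Bounding the cosines by one, the combined sensitivity obeys
\begin{equation}
S_\eta=\frac{N_{\rm A}}{2\mathcal R_{\rm A}}\le\bar S\equiv\frac{20}{3}\,\frac{P_{\rm OMS}+4P_{\rm acc}/m^4}{L^2\sinc^2(mL)}.\label{Sbar}
\end{equation}
We adopt the noise model of Ref.~\cite{Zhang},
\begin{align}
P_{\rm OMS}&=A_{\rm OMS}^2\big[1+(2\,{\rm mHz}/f)^4\big],\\
P_{\rm acc}&=A_{\rm acc}^2\big[1+(0.4\,{\rm mHz}/f)^2\big]\big[1+(f/8\,{\rm mHz})^4\big].\nonumber
\end{align}
In units of ${\rm pm}/\sqrt{\rm Hz}$, ${\rm fm\,s^{-2}}/\sqrt{\rm Hz}$ and Gm, the values of $(A_{\rm OMS},A_{\rm acc},L)$ are $(15,3,2.5)$ for LISA, $(8,3,3)$ for Taiji and $(1,1,0.17)$ for TianQin.

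\subsection{Stochastic signal}

The criterion of Ref.~\cite{Zhang} is $\varrho=1$, where $\varrho^2=h_M^2T_{\rm obs}/S_\eta$. To exclude a model outright, we must also allow for downward fluctuations of the field, loss of coherence and detector motion. We use an excess-power test~\cite{Anderson} with $T_{\rm obs}=4\,$yr.

For each trial mass we keep 100 Fourier bins in each of A and E. For $f\le25\,$mHz and speeds below 850\,km/s, the line covers at most 13 bins. The rotation of LISA or Taiji produces sidebands up to $\pm4/{\rm yr}$, or 32 more bins. Orbital motion modulates the phase by at most $0.23\,$rad, and its first sidebands add 8 bins. More than 20 bins remain on either side, which limits leakage to about 1\%. The band thus contains over 95\% of the mean signal power. For TianQin we take $f\ge1\,$mHz, where its rotation in a fixed plane can be undone by rotating $({\rm A},{\rm E})$ with little change in the noise.

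Let $\Lambda$ be the total power in these 200 complex modes, each normalized to unit noise variance. Then $\Lambda=\sum_k(1+\lambda_k)\xi_k$, where the $\xi_k$ are independent unit exponential variables and the $\lambda_k$ are the eigenvalues of the signal covariance. We claim a detection if $\Lambda>310$. By the Chernoff bound, the false-alarm probability is at most $e^{-110}(1.55)^{200}\simeq2\times10^{-10}$ per trial. Summed over all bins up to 25\,mHz, it is below $10^{-3}$.

Two properties of the eigenvalues suffice to bound the probability of a miss. First, Parseval's theorem gives a total mean signal power $\varrho^2/2$, so $\sum_k\lambda_k\ge0.95\,\varrho^2/2$. Second, the complex signals in A and E are uncorrelated at each instant and have a common variance $\varsigma^2$. For any filter $\bm w(t)$ of unit norm, the standard deviation of $\int\bm w^\dagger\bm s\,\dm t$ is at most $\varsigma\int|\bm w|\dm t\le\varsigma\sqrt{T_{\rm obs}}$. No mode therefore holds more than half the total power, and $\lambda_k\le\varrho^2/4$.

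For $\tau>0$, Markov's inequality and the concavity of the logarithm now give
\begin{align}
\Pr(\Lambda\le310)&\le e^{310\tau}\prod_k\big[1+\tau(1+\lambda_k)\big]^{-1}\nonumber\\
&\le e^{110\tau+100\tau^2}\Big[1+\frac{\tau\varrho^2}{4(1+\tau)}\Big]^{-1.9}.
\end{align}
With $\tau=1/55$, this is below $0.05$ for $\varrho\ge55$. The signal is thus detected with probability above 95\% whenever
\begin{equation}
\alpha\ge\alpha_{\rm det}\equiv55\,m\mpl\sqrt{\frac{\bar S}{2\rho\,T_{\rm obs}}},\label{alphadet}
\end{equation}
where $\rho$ is the local density. This holds for any line shape within the band, including when $T_{\rm obs}$ exceeds the coherence time. Being a sufficient condition for discovery, $\alpha_{\rm det}$ is larger than the $\varrho=1$ reach of Ref.~\cite{Zhang}.

\section{Constraints on spin-2 ULDM}\label{sec5}

\begin{table}[t]
\caption{Detection thresholds for four years and lower bounds on the coupling, in units of $10^{-9}$. The entries are evaluated from Eqs.~\eqref{alphadet}, \eqref{alpharel} and \eqref{alphas}, with $t_h=10\,$Gyr.}
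\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$f$ (mHz)&0.1&0.2&1&3&8&25\\
$m$ ($10^{-18}\,$eV)&0.41&0.83&4.1&12&33&103\\ \hline
$\alpha_{\rm det}$, LISA&129&35&3.6&1.5&2.6&11\\
$\alpha_{\rm det}$, Taiji&107&29&2.9&1.0&1.2&5.6\\
$\alpha_{\rm det}$, TianQin&--&--&17&5.3&3.6&9.7\\ \hline
$\alpha_{\rm rel}$, dwarf&940&560&167&73&35&15\\
$\alpha_{\rm rel}$, local&105&63&19&8.2&3.9&1.7\\
$\alpha_{\rm s}$, dwarf&72&36&7.2&2.4&0.91&0.29
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the detection thresholds with the lower bounds. Wherever $\alpha_{\rm det}$ lies below a lower bound, every coupling allowed for a standard halo is detectable. For $mL<\pi$, $\bar S$ is a sum of powers of $f$ with positive coefficients. Hence $\ln(\alpha_{\rm det}/\alpha_{\rm rel})$ and $\ln(\alpha_{\rm det}/\alpha_{\rm s})$ are convex in $\ln f$, and it is enough to check the ends of an interval.

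With the dwarf bound, LISA and Taiji each test all couplings for $0.1\le f/{\rm mHz}\le25$, that is,
\begin{equation}
4\times10^{-19}\,{\rm eV}\lesssim m\lesssim1\times10^{-16}\,{\rm eV}.\label{range}
\end{equation}
A null result at such a mass excludes a standard halo at 95\% confidence for all $\alpha$, $a$ and $b$. TianQin does the same from 1 to 25\,mHz. With the local bound alone, LISA and Taiji cover 0.2 to 8\,mHz.

Over most of this range, the result depends little on the history of the halo. At $\alpha=\alpha_{\rm det}$ we have $t_*\le t_h(\alpha_{\rm det}/\alpha_{\rm rel})^4$. For LISA and the dwarf, this is below 4\,Myr from 0.1 to 8\,mHz, and about $2\times10^3\,$yr from 1 to 3\,mHz. These times are shorter than the crossing time $150\,{\rm pc}/\sigma\simeq7\,$Myr, which supports the homogeneous treatment. Near 25\,mHz the lifetime spans many orbits, and the upper end of Eq.~\eqref{range} is more sensitive to that approximation. From 0.2 to 3\,mHz, the last row of the table closes the window by linear stability alone, without the kinetic equation.

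The table includes instrumental noise only. Unresolved Galactic binaries raise the noise power by a factor of several near 1\,mHz~\cite{Robson}. Between 0.2 and 8\,mHz, the dwarf value of $\alpha_{\rm rel}$ leaves room for a factor above 150. A resolved binary inside the search band must be identified and subtracted, for which the methods of Refs.~\cite{Null,Split} are relevant.

Finally, suppose that spin-2 ULDM makes up a fraction $r$ of the dark matter in both galaxies. An interferometer alone constrains only $\alpha\sqrt r$~\cite{Zhang}. Here $\alpha_{\rm det}\propto r^{-1/2}$ while $\alpha_{\rm rel}\propto r^{1/2}$. For a component that forms a standard halo, a null result therefore implies
\begin{equation}
r<\big(\alpha_{\rm det}/\alpha_{\rm rel}\big)_{r=1},
\end{equation}
independently of the coupling. At 3\,mHz this gives $r\lesssim2\%$ for LISA and $r\lesssim1.4\%$ for Taiji.

\section{Conclusion}\label{sec6}

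We have shown that bimetric spin-2 ULDM cannot form a standard halo and also produce an arbitrarily weak strain. Its self-interaction is always attractive in the spin-4 channel and grows as the matter coupling decreases. At $m=10^{-17}\,$eV, the resulting minimum coupling is two to three orders of magnitude above the reach forecast in Ref.~\cite{Zhang}. After allowing for the stochastic field and the scan over masses, LISA and Taiji can detect such a halo or exclude it for all couplings in the range of Eq.~\eqref{range}.

The result has three limits of scope. First, it uses the bimetric relation between matter coupling and self-coupling, which need not hold in theories with additional fields. Second, we assumed an isotropic, unpolarized halo and have not derived the corresponding bounds for other states. Third, we have not followed the instability to its end. Below the minimum coupling the dark matter might survive in a clumped or strongly nonlinear state. We do not exclude this possibility, but the signal model used in present interferometer forecasts would not describe it.

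\appendix

\section{Quartic couplings}\label{appA}

At leading order in $M_f/\mpl$ we may set $g_{\mu\nu}=\eta_{\mu\nu}$. The massive propagator is regular at zero momentum transfer, so homogeneous fields determine the contact couplings. The shift is not sourced, by parity. We use units $m=M_f=1$ and write
\begin{equation}
f_{\mu\nu}\dm x^\mu\dm x^\nu=-(1+\nu)^2\dm t^2+\big(e^{2\chi+2B}\big)_{ij}\dm x^i\dm x^j ,
\end{equation}
with $B$ symmetric and traceless. With $x=e^{\chi+B}-1$, Eq.~\eqref{action} becomes
\begin{align}
\mathcal L={}&\frac{e^{3\chi}}{2(1+\nu)}\Big[\sum_{ij}\dot B_{ij}^2\frac{\sinh^2(b_i-b_j)}{(b_i-b_j)^2}-6\dot\chi^2\Big]+e_2(x)\nonumber\\
&+a\,e_3(x)+\nu\big[e_1(x)+a\,e_2(x)+b\,e_3(x)\big],\label{mini}
\end{align}
where the sum is taken in the eigenbasis of $B$, with eigenvalues $b_i$. Both $\chi$ and $\nu$ are of second order in $B$, so the term containing $b$ is beyond quartic order.

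Let $p_k=\tr B^k$ and $q=\tr\dot B^2$. Using $p_4=p_2^2/2$, we have to the required order
\begin{align}
e_1&=3\chi+\tfrac12p_2,\qquad e_3=\tfrac13p_3-\tfrac12\chi p_2,\nonumber\\
e_2&=-\tfrac12p_2-\tfrac12p_3-\tfrac1{48}p_2^2+3\chi^2 .
\end{align}
Thus $\mathcal L=\frac12(q-p_2)-\frac\kappa3p_3+\mathcal L_4$, where
\begin{align}
\mathcal L_4={}&-\tfrac16\tr[B,\dot B]^2-\tfrac1{48}p_2^2+\tfrac12\chi(3q-ap_2)\nonumber\\
&+3(\chi^2-\dot\chi^2)+\nu\big[3\chi-\tfrac12q-\tfrac12(a-1)p_2\big].
\end{align}
Insert $B=Ze^{-it}+Z^\dagger e^{it}$ and define $P=\tr Z^\dagger Z$, $Q=\tr Z^2$ and $C=\tr[Z,Z^\dagger]^2$. The constraint imposed by $\nu$ gives
\begin{equation}
\chi=\tfrac a3P+\tfrac{a-2}6\big(Qe^{-2it}+{\rm c.c.}\big).
\end{equation}
Since $[B,\dot B]=2i[Z,Z^\dagger]$, the time average is
\begin{equation}
\overline{\mathcal L_4}=\big(a-\tfrac1{12}\big)P^2-\big(\tfrac{25}{24}-\tfrac{11}6a+\tfrac23a^2\big)|Q|^2+\tfrac23C.\label{L4}
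\end{equation}

The cubic term sources $B$ with the traceless part of $-\kappa B^2$. This source has frequencies 0 and 2, at which the propagator $1/(1-\omega^2)$ equals $1$ and $-1/3$. Eliminating the forced motion adds
\begin{align}
\mathcal L_{\rm ex}={}&\tfrac{\kappa^2}2\big(\tr\{Z,Z^\dagger\}^2-\tfrac43P^2\big)\nonumber\\
&-\tfrac{\kappa^2}3\big(\tr Z^2Z^{\dagger2}-\tfrac13|Q|^2\big).
\end{align}
The average of $p_4=p_2^2/2$ gives $6\tr Z^2Z^{\dagger2}=2P^2+|Q|^2-C$. Also, $\tr\{Z,Z^\dagger\}^2=4\tr Z^2Z^{\dagger2}+C$. Hence
\begin{equation}
\mathcal L_{\rm ex}=\kappa^2\big(-\tfrac19P^2+\tfrac7{18}|Q|^2+\tfrac29C\big).\label{Lex}
\end{equation}
Finally, $Z=\Psi/\sqrt2$ gives $P=n/2$, $Q=\frac12\tr\Psi^2$ and $C=\bm S^2/8$. Then $\mathcal H_{\rm int}=-\overline{\mathcal L_4}-\mathcal L_{\rm ex}$ yields Eq.~\eqref{cs}.

Equation~\eqref{g4} can be checked without time averaging. Take $x$ with constant eigenvalues $(s+d,s-d,z)$, rotating about the third axis at angular velocity $\omega/2$. This is a fully polarized state with $n=2d^2$, in which every pair has $J=4$. Setting $\omega=1$ in the quartic terms, Eq.~\eqref{mini} gives
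\begin{align}
\mathcal L={}&(\omega^2-1)d^2+d^4+(1-a)zd^2+s^2+2sz\nonumber\\
&+\nu\big[2s+z-(1+a)d^2\big].
\end{align}
The stationary point has $z=(1+a)d^2-2s$ and $s=2ad^2/3$. The remaining quartic term is $(2+a^2/3)d^4=-g_4n^2/2$, in agreement with Eq.~\eqref{g4}.

\section{Properties of the kinetic equation}\label{appB}

\subsection{Continuation and monotonicity}

Let $\|F\|_1=\int F\,\dm\eps$. The kernel in Eq.~\eqref{wke} is at most one, so
\begin{equation}
\|\mathcal C\|_\infty\le4\|F\|_\infty\|F\|_1^2,\qquad\|\mathcal C\|_1\le4\|F\|_1^3.
\end{equation}
The equation is therefore a locally Lipschitz ordinary differential equation for bounded integrable functions. Its solution is a limit of Euler steps, and it remains bounded as long as $\|F\|_1\propto n\av{v^{-1}}\le n\av{v^{-2}}^{1/2}$ does. Similar weighted estimates follow from $\eps_1\le\eps_3+\eps_4$, so number and energy stay finite and are conserved.

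Write $\eps=\eps_1$ and $\mathcal C=G(\eps)+F_1H(\eps)$, where $G\ge0$ and $H\ge-2\|F\|_1^2$. An Euler step $F+\tau\mathcal C$ has derivative $(1+\tau H)F'+\tau D$, with $D=G'+F_1H'$. To prove that monotonicity is preserved, it suffices to show $D\le0$ for smooth non-increasing $F$; other cases follow by approximation.

Let $I(s,\eps)$ be the integral of $\mathcal B$ over $\eps_2,\eps_3,\eps_4>s$. Then $\mathcal C=\int_0^\eps I(s,\eps)\,\dm s/(2\sqrt{s\eps})$, and
\begin{equation}
2\eps D=\int_0^\eps\frac{\dm s}{2\sqrt{s\eps}}\big[2\eps\,\partial_\eps I(s,\eps)-I(s,\eps)+I(\eps,\eps)\big],
\end{equation}
where $\partial_\eps$ is taken at fixed $F_1$. Shifting all energies down by $s$ preserves monotonicity and reduces $\eps$. It is therefore enough to prove, for every non-increasing $F$,
\begin{equation}
\partial_\eps I(0,\eps)\le0,\quad I(0,\eps)-I(\eps,\eps)\ge2\eps\,\partial_\eps I(0,\eps).\label{goal}
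\end{equation}

Define $R(d)=\int_0^\infty F(u)F(u+|d|)\dm u$, which decreases with $|d|$, and
\begin{align}
A&=\int_0^\eps F(u)F(\eps-u)\,\dm u,\nonumber\\
Y&=\int_\eps^\infty|F'(u)|R(u-\eps)\,\dm u .
\end{align}
The term $F_2F_3F_4$ contributes $\int_0^\infty F(u)R(u-\eps)\dm u$ to $I(0,\eps)$. Its derivative is $\int_0^\infty|F'(u)|[R(\eps)-R(u-\eps)]\dm u\le F_1R(\eps)-Y$. The other terms have derivative $-F_1A-2F_1R(\eps)$. Hence
\begin{equation}
\partial_\eps I(0,\eps)\le-F_1A-Y.\label{dI}
\end{equation}

The difference $I(0,\eps)-I(\eps,\eps)$ is the integral of $\mathcal B$ over $\min(\eps_2,\eps_3,\eps_4)<\eps$. We split this region into three kinds of pieces and use $F_1\int_0^\eps(\eps-u)F(u)\dm u\le\eps A/2$.

(i) If $\eps_2$ is the smallest energy, then $\eps_3,\eps_4<\eps$ and
\[
\mathcal B=F_1F_3F_4+F_2(F_3-F_1)(F_4-F_1)-F_1^2F_2\ge-F_1^2F_2 .
\]
The range of $\eps_3$ has length $\eps-\eps_2$, so the contribution is at least $-\eps F_1A/2$.

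(ii) If $\eps_3$ is the smallest and $\eps_2<\eps$, we use
\[
\mathcal B=F_1F_4(F_3-F_2)-F_2F_3(F_1-F_4).
\]
The first term is non-negative. With $d=\eps_2-\eps_3$, the contribution is at least $-\int_0^\eps R(d)[F_1-F(\eps+d)]\dm d\ge-\eps Y$.

(iii) If $\eps_3<\eps<\eps_2$, we use
\[
\mathcal B=F_2F_4(F_3-F_1)-F_1F_3(F_2-F_4).
\]
The first term is non-negative, and $\int_\eps^\infty(F_2-F_4)\dm\eps_2\le(\eps-\eps_3)F_1$. The contribution is at least $-\eps F_1A/2$.

Pieces (ii) and (iii) each occur twice, by the symmetry $3\leftrightarrow4$. The total is at least $-\frac32\eps F_1A-2\eps Y$. Together with Eq.~\eqref{dI}, this proves Eq.~\eqref{goal}.

\subsection{Proof of Eq.~\eqref{jensen}}

Let $E(u)$ be the quantile function of the energy distribution, so that $\ln\eps_g=\int_0^1\ln E\,\dm u$. The ranks $u>w$ of the two largest of three samples have joint density $6w$. Therefore
\begin{equation}
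\av{y^{3/2}x^{-5/2}}=\int_{0<w<u<1}6w\,\frac{E(w)^{3/2}}{E(u)^{5/2}}\,\dm u\,\dm w .
\end{equation}
Introduce an auxiliary distribution in which $u$ is uniform on $(0,5/6)$ and $\theta=w/u$ independently has density $10\theta^9$. Its density in $(u,w)$ is $12\theta^9/u$. Jensen's inequality for this distribution, whose averages we denote by $\av{\cdot}_*$, gives
\begin{align}
\ln\av{y^{3/2}x^{-5/2}}\ge{}&\av{\ln(u^2\theta^{-8}/2)}_*\nonumber\\
&-\av{\tfrac52\ln E(u)-\tfrac32\ln E(w)}_* .
\end{align}
The first average is $\ln(25/72)-6/5$. On $(0,5/6)$, the marginal densities of $u$ and $w$ are $6/5$ and $\frac43[1-(6w/5)^9]$. The second average is thus
\begin{equation}
\int_0^{5/6}\big[1+2(6u/5)^9\big]\ln E(u)\,\dm u\le\int_0^1\ln E(u)\,\dm u ,
\end{equation}
because $2(6u/5)^9$ has total weight $1/6$ and $E$ is increasing. Equation~\eqref{jensen} follows.

\end{document}
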